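# Near-Optimal Minimum-Entropy Coupling of Autoregressive Distributions in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Approximation algorithms for minimum-entropy coupling read the whole support of each marginal. For exponentially large supports, such as those of language models, the general methods have been heuristics. We show that reading the support is unnecessary.

Given next-symbol probabilities for $m$ arbitrary distributions on $\{0,1\}^n$, we construct a coupling with exactly these marginals and entropy within $\varepsilon$ of the minimum. The number of queries, the length of the coupling's description, and the time for joint or conditional sampling are polynomial in $n$, $m$ and $1/\varepsilon$. Preprocessing takes time $f(\varepsilon)\,\mathrm{poly}(n,m)$. It is fully polynomial if one marginal has min-entropy at least $C\log(1/\varepsilon)$.

We also give a convex formula for the minimum entropy. Its error tends to zero with the largest atom of any one marginal, uniformly in the number of marginals.

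## 1. Introduction

For finitely supported distributions $p_1,\dots,p_m$, let
$$\mathrm{OPT}=\min\{H(X_1,\dots,X_m): X_i\sim p_i\text{ for all }i\}.$$
This is the least entropy of a random variable from which every $p_i$ can be generated deterministically [1]. It is also the noise entropy in entropic causal inference [4], and for $m=2$ it determines the most informative perfectly secure steganographic encoder [12]. Computing it is strongly NP-hard [2].

Entropies are in nats unless bits are named, and $h$ is the binary entropy function.

### 1.1 Previous results

For marginals listed explicitly on $N$ points, the following guarantees are known.

| Source | Additive error | Time |
|---|---|---|
| Cicalese, Gargano, Vaccaro [3] | $\lceil\log_2m\rceil$ bits | $\mathrm{poly}(m,N)$ |
| Li [1] | $2-2^{2-m}$ bits | $\mathrm{poly}(m,N)$ |
| Compton [5] | about $1.44$ bits | $\mathrm{poly}(m,N)$ |
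| Compton et al. [6] | about $1.22$ bits ($0.53$ for $m=2$) | $\mathrm{poly}(m,N)$ |
| Compton [8] | $\varepsilon$ | $N^{\mathrm{poly}(1/\varepsilon)\exp(O(m))}$ |

The recent preprint [9] studies schemes in which $m$ is part of the input and the time is polynomial in the full input length, with exponent independent of $\varepsilon$. Only part of its introduction was available to us. We treat such a scheme for explicit marginals as known, and we do not claim to improve its dependence on $\varepsilon$. The techniques of Sections 5 and 6 may overlap with that work.

For generative models $N$ is exponential in the output length, so time polynomial in $N$ is of no use. Sokota et al. [10, 11] developed iterative methods for this setting. These produce valid couplings but have no guarantee relative to OPT. For general autoregressive distributions on $\{0,1\}^n$, we know of no earlier polynomial-time algorithm with additive error $o(n)$, even for $m=2$.

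The obvious method, applying both inverse distribution functions to one uniform variable, can lose $\Omega(n)$. Let $p_1$ begin with a fair bit, followed by zeros if that bit is 0 and by uniform bits otherwise. Let $p_2$ be $p_1$ with the first bit flipped. Then OPT is $(n+1)/2$ bits, while the obvious coupling has entropy $n$ bits.

### 1.2 New results

A **prefix oracle** for a distribution $p$ on $\{0,1\}^n$ returns the probability that a sample begins with a given string, as a rational number of at most $B$ bits. Exact next-symbol probabilities provide such an oracle. Larger alphabets and bounded variable lengths are covered by binary encoding and padding. We assume no independence, Markov or concentration property.

**Theorem 1.** There are an absolute constant $C$ and a randomized algorithm with the following properties. The input consists of prefix oracles for $p_1,\dots,p_m$ and parameters $\varepsilon,\beta\in(0,1/2]$. The output is a key $\sigma$ and a number $\widehat H$. Below, poly denotes a fixed polynomial in $n,m,B,1/\varepsilon,\log(1/\beta)$.

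1. **Exact marginals.** Every possible key has length poly and determines a coupling $\pi_\sigma$ of $p_1,\dots,p_m$.
2. **Near-optimality.** With probability at least $1-\beta$,
$$H(\pi_\sigma)\le \mathrm{OPT}+\varepsilon\qquad\text{and}\qquad|\widehat H-\mathrm{OPT}|\le\varepsilon .$$
3. **Sampling.** Given $\sigma$ and the oracles, one can sample exactly from $\pi_\sigma$ in expected time poly. The same holds for $\pi_\sigma(\,\cdot\mid X_i=x)$, for every $i$ and every $x$ with $p_i(x)>0$.
4. **Preprocessing.** The algorithm makes poly oracle queries and runs in expected time $\exp(O(\varepsilon^{-4}\log^6(1/\varepsilon)))\cdot\mathrm{poly}$. If $\max_xp_i(x)\le\varepsilon^C$ for at least one $i$, its expected time is poly.

The key is a description of the coupling and is not averaged over: the marginals are exact for each fixed key. The dependence on the support size $N=2^n$ is polylogarithmic. If one marginal has min-entropy $\omega(\log n)$, then any inverse-polynomial error is attainable in polynomial time.

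**Corollary 2 (steganography).** Let a message distribution $p$ and a cover distribution $q$ be given by prefix oracles. After the preprocessing of Theorem 1, there is an expected polynomial-time encoder $X\mapsto Y$ such that $Y\sim q$ exactly when $X\sim p$, even given the key. With probability at least $1-\beta$ over the key, $I(X;Y)$ is within $\varepsilon$ of its maximum over all encoders with output law $q$, including computationally unbounded ones. The posterior of $X$ given $Y$ can be sampled exactly in expected polynomial time.

This follows from Theorem 1 and the identity $I(X;Y)=H(p)+H(q)-H(X,Y)$.

Our proof also gives a structural result. A *refinement* of $p$ is a finite probability vector obtained by splitting its atoms. The *spectrum* of a probability vector $u$ is the law of the number $u_Z$ when $Z\sim u$. Let $\mathcal K(p)$ be the convex hull of the spectra of refinements of $p$, and put
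$$H_{\rm conv}=\inf\Big\{\int\ln(1/s)\,d\nu(s):\ \nu\in\bigcap_i\mathcal K(p_i)\Big\}.$$

**Theorem 3.** Let $\lambda=\min_i\max_xp_i(x)$. Then
$$H_{\rm conv}\le \mathrm{OPT}\le H_{\rm conv}+O(\lambda^{1/20}),$$
where the implied constant is absolute.

Neither the majorization bound [1, 3] nor the profile bound [6, 7] becomes exact in this way. For uniform distributions on $2N$ and $3N$ points, both equal $\ln 3N$. But each atom of mass $1/(2N)$ must be split into pieces of mass at most $1/(3N)$, so $\mathrm{OPT}\ge\ln 2N+h(1/3)=\ln3N+\frac13\ln2$.

**Outline.** Section 3 approximately sorts each marginal by probability using polynomially many queries. This reduces it to a short histogram. Section 4 turns a solution for the histograms into an exact coupling of the original distributions. Sections 5 and 6 solve the histogram problem in time polylogarithmic in the number of atoms. Section 7 proves three limitations.

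## 2. Packings

For a finite nonnegative vector $v$, write $|v|=\sum_xv_x$ and $H(v)=\sum_xv_x\ln(1/v_x)$. The function $H$ is additive under concatenation and does not increase when entries are merged.

Let $r_1,\dots,r_m$ be nonnegative vectors with the same total mass, at most 1. Call their entries *bins*. A **packing** is a vector $u$, whose entries are called *items*, together with maps $g_i$ from the items to the bins of $r_i$, such that no bin receives more mass than its size. Thus every item is placed once in every marginal.

The *deficit* of the packing is $w=|r_1|-|u|$, and the packing is *perfect* if $w=0$. For probability vectors, OPT is the least entropy $H(u)$ of a perfect packing. This is the aggregation viewpoint of [1].

Suppose a packing of probability vectors has deficit $w>0$, and let $r_i'$ be the vector of free space in marginal $i$. Writing $[x]$ for a point mass,
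$$\pi=\sum_zu_z\,[g_1(z),\dots,g_m(z)]+w\bigotimes_{i=1}^m\frac{r_i'}{w}\tag{1}$$
is a coupling. If each marginal has at most $N$ bins, then
$$H(\pi)\le H(u)+w\ln(1/w)+wm\ln N.\tag{2}$$

**Compact descriptions.** A *histogram* lists pairs (rational bin size, multiplicity) in binary. Bins are numbered consecutively, and the bins of one pair form a *segment*.

A packing is *compact* if its items are given by a histogram and each $g_i$ is given by a list of *runs*. A run sends an interval of equal-sized items, in order, to an interval of bins, with the same number in each bin. From this description one can compute $g_i(z)$, and compute $g_i^{-1}(x)$ as a union of intervals, in polynomial time.

A *sweep* places a prescribed number of equal items by visiting bins in order and giving each as many as fit. When free space is constant on segments, a sweep can process a whole segment at once, and it increases the number of segments by at most two. So polynomially many sweeps take polynomial time, whatever the multiplicities.

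**Theorem 4.** Let $p_1,\dots,p_m$ be probability vectors given as histograms of total bit length $L$, and let $\varepsilon,\delta\in(0,1/2]$. One can deterministically compute a compact packing $u$ with deficit at most $\delta$ and $H(u)\le\mathrm{OPT}+\varepsilon$.

The output has length $P=\mathrm{poly}(L,1/\varepsilon,\log(1/\delta))$, and the time is $\exp(O(\varepsilon^{-4}\log^6(1/\varepsilon)))\cdot P$. For an absolute constant $C_0$, the time is $P$ if some marginal has all atoms at most $\varepsilon^{C_0}$.

We first deduce Theorem 1 from Theorem 4.

## 3. Sorting a distribution through its prefix oracle

**Lemma 5.** Let $p$ be given by a prefix oracle, let $1/\delta\ge2$ be an integer, and let $0<\beta\le1/2$. In expected time $\mathrm{poly}(n,B,1/\delta,\log(1/\beta))$ one can construct a histogram probability vector $\hat p$, whose bins we call *labels*, and a partial injection $\varphi$ from labels to $\{0,1\}^n$. The following always hold.

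**(a)** For every $a\in\operatorname{dom}\varphi$ we have $\hat p(a)\le p(\varphi(a))$. Also $\max\hat p\le\max p$, and there are at most $2^n\mathrm{poly}(n/\delta)$ labels.

**(b)** The descriptions of $\hat p$ and $\varphi$ have length $\mathrm{poly}(n/\delta)$. Using the oracle, $\varphi$ and $\varphi^{-1}$ can be evaluated, or found to be undefined, in deterministic time $\mathrm{poly}(n,B,1/\delta)$.

With probability at least $1-\beta$, the following also holds.

**(c)** $\hat p(\operatorname{dom}\varphi)\ge1-\delta$.

The strings of a given probability may be exponentially sparse in $\{0,1\}^n$. After arithmetic coding (compare [13]), however, their density is comparable to their total mass. We can then number almost all of them by hashing. Compression of sets with a membership test is studied in [14, 15]; here we need a numbering that is almost a bijection.

*Proof.* **Levels.** Put $\xi=\delta/8$ and $\theta_k=(1+\xi)^{-k}$. Let $K=\mathrm{poly}(n/\delta)$ be least with $\theta_K\le\xi2^{-n}$. For $0\le k\le K$, define
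$$A_k=\{x:\theta_k\le p(x)<(1+\xi)\theta_k\}.$$
Strings in no $A_k$ have total mass at most $\xi$. Hence
$$1-2\xi\le V:=\sum_k\theta_k|A_k|\le1.\tag{3}$$

**Markers.** Let $F(x)$ be the total probability of the strings lexicographically before $x$. The intervals $I(x)=[F(x),F(x)+p(x))$ partition $[0,1)$. By descending the prefix tree, with $O(n)$ queries, we can compute $I(x)$ or find the interval containing a given rational point.

Let $U_k$ be the power of two with $1\le\theta_kU_k<2$. The *marker* of $x\in A_k$ is the integer $j=\lceil U_kF(x)\rceil$. Since $p(x)\ge1/U_k$, we have $j/U_k\in I(x)$. So the strings of $A_k$ have distinct markers in $\{0,\dots,U_k-1\}$.

Given $j$, we can test whether it is a level-$k$ marker and recover its string. Find the $x$ with $j/U_k\in I(x)$, and check that $x\in A_k$ and $j=\lceil U_kF(x)\rceil$.

**Blocks.** Let $Q$ be the least power of two with $Q\ge(4(K+1)/\xi)^2$, and put $Q_k=\min(Q,U_k)$. Identify $\{0,\dots,U_k-1\}$ with a vector space over $\mathbb F_2$, and choose a uniformly random invertible affine map $T_k$ of this space.

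For $0\le t<U_k/Q_k$, *block* $(k,t)$ is the image under $T_k$ of $\{tQ_k,\dots,(t+1)Q_k-1\}$. Let $Y_{kt}$ be the number of level-$k$ markers in it. The markers of any one block can be listed in polynomial time.

**Labels.** Compute $Y_{k0}$ for each $k$. Create a label $(k,t,e)$ for every block $(k,t)$ and every $1\le e\le Y_{k0}$. If $e\le Y_{kt}$, let $\varphi(k,t,e)$ be the string with the $e$-th smallest marker in that block. Otherwise leave it undefined.

Put $Z=\sum_k\theta_kY_{k0}U_k/Q_k$, and give label $(k,t,e)$ mass $\theta_k/\max(1,Z)$. If $Z<1$, add $2^n$ dummy labels of mass $(1-Z)2^{-n}$, on which $\varphi$ is undefined.

The first inequality in (a) is immediate. Level $k$ has labels only if $A_k\neq\emptyset$, and dummy labels have mass at most $2^{-n}$, so $\max\hat p\le\max p$. There are at most $2^n+\sum_kU_k$ labels. This proves (a). Evaluating $\varphi$ or $\varphi^{-1}$ requires listing only one block, which proves (b).

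**Accuracy.** If $U_k\le Q$, level $k$ has only one block. Otherwise, note that $T_k$ sends any two distinct points to a uniform pair of distinct points. Thus $Y_{kt}$ is a sum of $Q$ indicators with nonpositive pairwise covariances. Its variance is at most $Q/4$, and its mean does not depend on $t$. Hence $\mathbb E|Y_{kt}-Y_{k0}|\le\sqrt Q$, and
$$\Delta:=\sum_{k,t}\theta_k|Y_{kt}-Y_{k0}|\qquad\text{satisfies}\qquad\mathbb E\Delta\le\frac{2(K+1)}{\sqrt Q}\le\frac\xi2 .$$
With probability at least $1/2$ we have $\Delta\le\xi$. Since $Z\le V+\Delta$, (3) then gives
$$\hat p(\operatorname{dom}\varphi)=\frac{\sum_{k,t}\theta_k\min(Y_{kt},Y_{k0})}{\max(1,Z)}\ge\frac{V-\Delta}{1+\Delta}\ge1-4\xi=1-\frac\delta2 .$$

Repeat the construction independently $\lceil\log_2(2/\beta)\rceil$ times. For each outcome, estimate $\hat p(\operatorname{dom}\varphi)$ by sampling labels from $\hat p$. By Hoeffding's inequality, polynomially many samples make all estimates accurate to $\delta/4$ with probability at least $1-\beta/2$. The outcome with the largest estimate satisfies (c) with probability at least $1-\beta$. ∎

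## 4. Proof of Theorem 1

Put $\delta=\lceil C_1mn/\varepsilon\rceil^{-2}$, where $C_1$ is a large absolute constant. Apply Lemma 5 to each $p_i$ with failure probability $\beta/m$, obtaining $\hat p_i$ and $\varphi_i$. Apply Theorem 4 to the $\hat p_i$ with accuracy $\varepsilon/2$ and deficit $\delta$, obtaining $(u,g_1,\dots,g_m)$. The key consists of these objects.

The bounds on key length, queries and preprocessing time follow from Lemma 5 and Theorem 4. For the fully polynomial case, use $\max\hat p_i\le\max p_i$ and take $C=2C_0$.

**The coupling.** Call an item $z$ *live* if $x_i(z):=\varphi_i(g_i(z))$ is defined for every $i$. This can be tested in polynomial time. Give each live item the mass $v_z=(1-\delta)u_z$.

By injectivity and Lemma 5(a), $v$ with the maps $x_i(\cdot)$ is a packing of $p_1,\dots,p_m$. Its deficit satisfies $w\ge\delta$. Let $r_i'$ be its free-space vectors, and let $\pi_\sigma$ be its completion (1). This is an exact coupling for every key.

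**Sampling.** The sampler never computes $w$ or $r_i'$. For $p_i(x)>0$, define the following procedure $\mathrm{Lift}_i(x)$.

1. Compute $a=\varphi_i^{-1}(x)$. If it is undefined, return $\bot$.
2. Select an item $z\in g_i^{-1}(a)$ with probability $(1-\delta)u_z/p_i(x)$. With the remaining probability, return $\bot$.
3. Return $z$ if it is live, and $\bot$ otherwise.

The probabilities in step 2 sum to at most $\hat p_i(a)/p_i(x)\le1$. The step is implemented by choosing a run and then a uniform index in an interval. All probabilities are rational, so they can be realized exactly with fair bits in expected polynomial time.

The procedure returns each live $z$ with $x_i(z)=x$ with probability $v_z/p_i(x)$. It therefore returns $\bot$ with probability exactly $r_i'(x)/p_i(x)$. Consequently, drawing $x\sim p_j$ repeatedly until $\mathrm{Lift}_j(x)=\bot$ samples exactly from $r_j'/w$. The expected number of trials is $1/w\le1/\delta$.

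To sample given $X_i=x$, run $\mathrm{Lift}_i(x)$. If it returns $z$, output $(x_1(z),\dots,x_m(z))$. Otherwise keep $X_i=x$ and draw the other coordinates independently from the distributions $r_j'/w$. Multiplying the probabilities of these outcomes by $p_i(x)$ gives the two terms of (1), so this is the exact conditional law. To sample jointly, first draw $X_1\sim p_1$.

**Entropy.** Assume that Lemma 5(c) holds for all $i$, which has probability at least $1-\beta$. The items that are not live then have total mass at most $m\delta$, so $w\le(m+2)\delta$. Also $H(v)\le H(u)+\delta$. By (2),
$$\mathrm{OPT}\le H(\pi_\sigma)\le H(u)+O\big(m\delta(mn+\ln(1/\delta))\big).\tag{4}$$

Next take an optimal coupling $(X_1,\dots,X_m)$ of the $p_i$. The measure that puts mass $\hat p_i(a)$ on $(\varphi_i(a),a)$, for $a\in\operatorname{dom}\varphi_i$, has total mass at least $1-\delta$. Its marginals are dominated by $p_i$ and $\hat p_i$, so it extends to a coupling of them.

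We can therefore adjoin variables $\hat X_i\sim\hat p_i$ such that $\hat X_i=\varphi_i^{-1}(X_i)$ with probability at least $1-\delta$. Fano's inequality and the bound on the number of labels give $H(\hat X_i\mid X_i)=O(\delta(n+\ln(1/\delta)))$. Hence
$$H(u)\le H(\hat X_1,\dots,\hat X_m)+\frac\varepsilon2\le\mathrm{OPT}+\frac\varepsilon2+O\big(m\delta(n+\ln(1/\delta))\big).\tag{5}$$

For large $C_1$, the $O(\cdot)$ terms in (4) and (5) are each at most $\varepsilon/8$. So $H(\pi_\sigma)\le\mathrm{OPT}+\varepsilon$. Take $\widehat H$ to be $H(u)$, evaluated from its histogram to accuracy $\varepsilon/4$. Then $|\widehat H-\mathrm{OPT}|\le\varepsilon$. ∎

## 5. Packing small items

The difficulty in Theorem 4 is that the rounding precision $\eta$ must depend only on $\varepsilon$. Completing a deficit $\eta$ by (1) could cost $\eta m\ln N$, which is too much. We instead control the sizes at which free space occurs, in all marginals at once. All implied constants below are absolute.

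### 5.1 Dyadic completion

For a nonnegative vector $r$, put $\Phi_r(t)=\sum_x\min(r_x,t)$. This is the remaining-mass function of [6]. The next lemma is a dyadic version of the greedy bound in that paper, and is related to the geometric splitting of [1].

**Lemma 6.** Let $r_1,\dots,r_m$ be histograms of common mass $w\le1$, and put $\Psi=\max_i\Phi_{r_i}$. In time polynomial in the input length and $\log(1/\delta)$, one can compute a compact packing with deficit at most $\delta$ and entropy at most
$$w+\int_0^1\Psi(t)\,\frac{dt}t .$$

*Proof.* Let $N$ bound the number of bins in each marginal, and put $K=\lceil\log_2(N/\delta)\rceil$. For $k=0,\dots,K$, use sweeps to add the largest number of items of size $2^{-k}$ that fit in every marginal.

Let $w_k$ be the deficit after step $k$. In some marginal, every bin then has free space less than $2^{-k}$. So $w_k\le\Psi(2^{-k})$, and in particular $w_K\le\delta$. The entropy is
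$$\ln2\sum_{k=1}^Kk(w_{k-1}-w_k)\le\ln2\sum_{k=0}^{K-1}w_k\le w+\sum_{k\ge1}\int_{2^{-k}}^{2^{1-k}}\Psi(t)\frac{dt}t,$$
because $\Psi$ is nondecreasing. ∎

### 5.2 A linear program

We use configurations and their flow formulation from bin packing [16, 17]. Rounding methods of this kind were applied to couplings in [8].

Fix $\eta\le1/16$ with $1/\eta$ an integer. The *grid* consists of the numbers $s_j=(1+\eta)^{-j}$ for $j\ge0$. Fix a grid value $b\le\eta^{16}$. Let $r_1,\dots,r_m$ be histograms of common mass at most 1, with zero bins discarded.

**Classes.** The *class* of a bin of size $v$ is the largest grid value $c\le\min(v,b)$. Let $N_{ic}$ and $P_{ic}$ be the number and total mass of the class-$c$ bins of $r_i$. Then $N_{ic}\le P_{ic}/c$. A bin of class $c<b$ has size less than $(1+\eta)c$.

**Types.** Let $c_{\min}$ be the smallest class that occurs, and let $s_{\min}$ be the largest grid value at most $\eta c_{\min}$. The *types* are the grid values in $[s_{\min},\eta b]$.

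A type $s$ is *small* for class $c$ if $s\le\eta c$, and *big* for $c$ if $\eta c<s\le(1+\eta)^2c$. In either case it is *allowed* for $c$, and then $s\le2c$. Every type is small for class $b$, and $s_{\min}$ is small for every class.

**Configurations.** Give each type $s$ that is big for $c$ the integer weight $\omega_c(s)=\lfloor s/(\eta^2c)\rfloor\ge1/\eta$. Put $W=(1+1/\eta)^2$. A *configuration* for $c$ is a multiset of big types of total weight at most $W$. It has $O(1/\eta)$ members. Since $s\le(1+\eta)\omega_c(s)\eta^2c$, their total size is at most $(1+\eta)^3c$.

Let $G_c$ be the directed multigraph on $\{0,\dots,W\}$ with unlabelled arcs $a\to a+1$ and, for each big type $s$, arcs $a\to a+\omega_c(s)$ labelled $s$. The configurations are exactly the label multisets of paths from $0$ to $W$. There are $O(\eta^{-2})$ big types, so $G_c$ has $O(\eta^{-4})$ arcs.

**The program.** The variables are masses $\mu_s\ge0$, masses $y_{ics}\ge0$ that vanish unless $s$ is allowed for $c$, and, for each $i$ and $c<b$, a nonnegative flow $f_{ic}$ of value $N_{ic}$ from $0$ to $W$ in $G_c$. Minimize $\sum_s\mu_s\ln(1/s)$ subject to
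$$\sum_sy_{ics}=P_{ic}\quad\text{for all }i,c,\qquad\sum_cy_{ics}=\mu_s\quad\text{for all }i,s,\tag{6}$$
$$y_{ics}/s\le\text{the total flow of }f_{ic}\text{ on arcs labelled }s,\quad\text{whenever }s\text{ is big for }c.\tag{7}$$

Let $\Lambda$ be the optimal value, with $\Lambda=\infty$ if the program is infeasible. After dividing the objective by $\ln(1+\eta)$, this is a rational linear program. Its size is polynomial in the input length, $1/\eta$ and $\log(1/b)$. We will use the following property:

> **(∗)** The program depends on the bins of size at least $b$ only through their total masses $P_{ib}$.

**Lemma 7.** If $u$ is a perfect packing whose items all have size at most $\eta b/2$, then $\Lambda\le H(u)$.

*Proof.* Assign each item the smallest type that is at least its size. Let $\mu_s$ be the total actual mass of the items of type $s$. Let $y_{ics}$ be the part of this mass that $g_i$ sends to class $c$. Then (6) holds, and the objective is at most $H(u)$.

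An item of type $s>s_{\min}$ has size greater than $s/(1+\eta)$. So in a bin of class $c<b$, the types of such items sum to at most $(1+\eta)^2c$. Hence only allowed types occur, and the big types in each bin form a configuration. For each bin, send one unit of flow along a path for its configuration. At least $y_{ics}/s$ items of type $s$ lie in class $c$, so (7) holds. ∎

**Lemma 8.** If $\Lambda<\infty$, one can compute a compact packing with deficit at most $\delta$ and entropy at most $\Lambda+O(\eta\ln(1/\eta))$. The time is polynomial in the input length, $1/\eta$, $\log(1/b)$ and $\log(1/\delta)$.

*Proof.* Start from an optimal solution of the program. In Steps 1 and 2, an item of type $s$ has size $s$, and a bin of size $v$ may hold mass up to $(1+\eta)^3v$.

**Step 1: round each class.** Fix $i$ and $c$. If $c<b$, decompose $f_{ic}$ into $O(\eta^{-4})$ weighted paths. Round each weight down, and give that many bins the configuration of the path. The rounding loses $O(\eta^{-5})$ items of each big type. Delete surplus items so that at most $y_{ics}/s$ items of type $s$ remain.

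Then, for each small type $s$, place $\lfloor y_{ics}/s\rfloor$ items by a sweep through the class. If a sweep failed, every bin of size $v$ in the class would hold more than $(1+\eta)^3v-\eta c\ge v$. This is impossible, because the total mass placed is at most $\sum_sy_{ics}=P_{ic}$.

By (7), the number $n_{ics}$ of items placed satisfies
$$y_{ics}/s-D\le n_{ics}\le y_{ics}/s,\qquad D=O(\eta^{-5}).$$

**Step 2: make the marginals agree.** Put $M_s=\min_i\sum_cn_{ics}$. In each marginal keep exactly $M_s$ items of type $s$. Number them consecutively, and identify items with the same number across marginals. The result is described by polynomially many runs.

Let $\ell_{ics}\ge0$ be $y_{ics}$ minus the mass of the type-$s$ items kept in class $c$ of marginal $i$. By (6),
$$\sum_c\ell_{ics}=\mu_s-sM_s=:\ell_s,$$
which does not depend on $i$.

Type $s_j$ is allowed for at most $j+3$ classes, so $\ell_{s_j}\le D(j+3)s_j$. Also $j+3=O(\eta^{-1}s_j^{-1/2})$. Summing a geometric series gives a number $E=O(\eta^{-7})$, with $E\ge1$, such that
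$$\sum_{s\le\theta}\ell_s\le E\sqrt\theta\qquad\text{for all }\theta>0.\tag{8}$$
In particular $\sum_s\ell_s\le E\eta^8$, since all types are at most $\eta^{16}$.

**Step 3: shrink.** Multiply every item size by $\rho=(1+\eta)^{-3}$, and put $\gamma=1-\rho\in[\eta,3\eta]$. We now have a valid packing. Its entropy is at most
$$\sum_s\rho\mu_s\ln\frac1{\rho s}\le(1-\gamma)\Lambda+\gamma.\tag{9}$$
Its deficit is at most $\gamma+E\eta^8=O(\eta)$.

**Step 4: fill the free space.** Let $r_i'$ be the free-space vector of marginal $i$, and put $\ell_{ic}=\sum_s\ell_{ics}$. The bins of class $c$ number at most $P_{ic}/c$, and their total free space is at most $\gamma P_{ic}+\ell_{ic}$. So for $0<t\le1$,
$$\Phi_{r_i'}(t)\le\sum_cP_{ic}\min(t/c,\gamma)+\sum_c\min(tP_{ic}/c,\ \ell_{ic}).$$

Allowed types satisfy $s\le2c$. By (6), the first sum is therefore at most $\sum_s\mu_s\min(2t/s,\gamma)$.

The second sum is at most $E\eta^8$. It is also at most $3Et^{1/4}$. Indeed, the classes $c\ge\sqrt t$ contribute at most $\sqrt t$. The other classes involve only types $s\le2\sqrt t$, so by (8) they contribute at most $\sqrt2\,Et^{1/4}$.

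We obtain a bound that does not depend on $i$:
$$\max_i\Phi_{r_i'}(t)\le\sum_s\mu_s\min(2t/s,\gamma)+3E\min(\eta^8,t^{1/4}).$$
The relevant integrals are
$$\int_0^1\min(2t/s,\gamma)\frac{dt}t=\gamma\ln\frac1s+\gamma\ln\frac{2e}\gamma,\qquad\int_0^1\min(\eta^8,t^{1/4})\frac{dt}t=\eta^8\Big(4+32\ln\frac1\eta\Big).$$
Lemma 6 therefore fills all but $\delta$ of the free space with items of entropy at most
$$\gamma\Lambda+O(\eta\ln(1/\eta)).\tag{10}$$
The term $\gamma\Lambda$ can be large, but it is exactly what shrinking saved in (9). Adding (9) and (10) proves the lemma. ∎

## 6. Proofs of Theorems 4 and 3

### 6.1 Proof of Theorem 4

Let $R\ge4$ be an integer and put $\eta=R^{-2}$. We obtain error $O((\ln R)/R)$, so it suffices to take $R=O(\varepsilon^{-1}\ln(1/\varepsilon))$. Choose the absolute constant $C_0$ so that $\varepsilon^{C_0}\le\eta^{18}$.

**One marginal has small atoms.** Suppose all atoms of some $p_i$ are at most $\eta^{18}$. Let $b$ be the largest grid value at most $\eta^{16}$. Every item of an optimal perfect packing has size at most $\eta^{18}\le\eta b/2$. Lemmas 7 and 8 give the result in polynomial time.

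**A normal form for the general case.** Take an optimal perfect packing. For $0\le k<R$, put $\tau_k=\eta^{16+3k}$. The intervals $(\eta^3\tau_k,\tau_k]$ are disjoint. So for some $\tau=\tau_k$, the items with sizes in $(\eta^3\tau,\tau]$ have total mass at most $1/R$. Refine the packing in two ways.

- Split each item with size in $(\eta^3\tau,\tau]$ into $\eta^{-3}$ equal pieces. This adds entropy at most $(3/R)\ln(1/\eta)$.
- From each item of size $v>\tau$, cut a *core* whose size is the largest grid value at most $(1-\eta)v$. The rest has size at most $2\eta v$; split it into $1/(\eta^3\tau)$ equal pieces. In total this adds entropy at most $h(2\eta)+2\eta\ln(1/(\eta^3\tau))$.

Since $\ln(1/\tau)=O(R\ln R)$, the refined perfect packing has entropy at most $\mathrm{OPT}+O((\ln R)/R)$. Its cores are grid values at least $\tau/2$, and they occupy at most a fraction $1-\eta$ of each bin.

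Let $b$ be the largest grid value at most $\eta\tau/2$. Then $b\le\eta^{16}$, and every item other than a core has size at most $\eta^3\tau\le\eta b/2$.

**The placement of the cores does not matter.** Call a multiset of grid values at least $\tau/2$ *admissible* if it can be placed in every $p_i$ while occupying at most a fraction $1-\eta$ of each bin.

In any such placement, a bin that receives a core retains free space at least $\eta\tau/2\ge b$. So in the free-space histograms, the bins smaller than $b$ are exactly those of $p_i$. The total mass of the other bins is determined by the multiset.

By (∗), the linear program for the free space is therefore the same for all such placements of a given multiset. For the cores of the normal form, Lemma 7 gives
$$H(\text{cores})+\Lambda\le\mathrm{OPT}+O((\ln R)/R).\tag{11}$$

**Enumeration.** Try each $\tau=\tau_k$. There are $d=O(R^3\ln R)$ possible core sizes and at most $2/\tau$ cores. So the number of candidate multisets is at most
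$$J=(1+2/\tau)^d=\exp(O(R^4\ln^2R)).$$

Each marginal has at most $2/\tau$ bins large enough to hold a core. Process these bins by dynamic programming, with the multiset placed so far as the state. There are at most $J^2$ transitions per bin. Doing this separately for each marginal finds all admissible multisets, with placements.

Solve the linear program for each admissible multiset, and choose the candidate minimizing $H(\text{cores})+\Lambda$. These values are rational multiples of $\ln(1+\eta)$, so they can be compared exactly.

**A short description of the core placement.** We use the exchange argument of Eisenbrand and Shmonin [18]. Consider a segment of equal bins that receives cores. Describe each of its bins by a vector in $\mathbb Z_{\ge0}^{d+1}$, consisting of a 1 followed by the number of cores of each size in the bin. The sum of these vectors over the segment has all entries at most $2/\tau$.

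Suppose more than $k_0=\lceil(d+1)\log_2(1+2/\tau)\rceil$ distinct vectors occur. Among any $k_0+1$ of them, two different subsets have the same sum, by the pigeonhole principle. Such subsets can be found in time $2^{O(k_0)}$. After removing common members they are disjoint, and the first coordinate shows that they have equal positive cardinality.

Replace one bin of each kind in the first subset by one bin of each kind in the second. Repeat until some kind disappears. This preserves feasibility and the multiset of cores, and it reduces the number of distinct vectors.

After at most $2/\tau$ such rounds, the segment uses at most $k_0=O(R^4\ln^2R)$ distinct vectors. Grouping equal vectors consecutively describes the core placement by $\mathrm{poly}(L,R)$ runs.

**Conclusion.** Apply Lemma 8 to the free space and add the cores. By (11), the resulting packing has deficit at most $\delta$ and entropy at most $\mathrm{OPT}+O((\ln R)/R)$. Since $\log(1/b)=O(R\ln R)$, its description has length $\mathrm{poly}(L,R,\log(1/\delta))$. The running time is $\exp(O(R^4\ln^2R))$ times such a polynomial. ∎

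### 6.2 Proof of Theorem 3

An optimal perfect packing refines every $p_i$, so $H_{\rm conv}\le\mathrm{OPT}$. Conversely, fix $\nu\in\bigcap_i\mathcal K(p_i)$ and put $I=\int\ln(1/s)\,d\nu$. The measure $\nu$ is supported on $(0,\lambda]$.

Suppose first that $\lambda\le16^{-18}$. Put $\eta=1/\lfloor\lambda^{-1/18}\rfloor$, and let $b$ be the largest grid value at most $\eta^{16}$. Then $\lambda\le\eta^{18}\le\eta b/2$.

For each $i$, write $\nu$ as a convex combination, with positive coefficients, of spectra of refinements of $p_i$. All their atoms are at most $\lambda$. The construction in Lemma 7, applied to one such refinement, satisfies the constraints for marginal $i$. Average these solutions.

The averaged $\mu_s$ is the $\nu$-measure of the set of sizes assigned type $s$, so it is the same for every $i$. The program is therefore feasible, with $\Lambda\le I$. Lemma 8 and (2), with $\delta\to0$, give
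$$\mathrm{OPT}\le I+O(\eta\ln(1/\eta))=I+O(\lambda^{1/20}).$$

For larger $\lambda$, a constant error suffices. Splitting atoms can only increase $\Phi$, so $\Phi_{p_i}(t)\le\int\min(1,t/s)\,d\nu(s)$ for every $i$. Lemma 6 and (2), with $\delta\to0$, then give $\mathrm{OPT}\le I+2$. ∎

## 7. Limits

**Proposition 9.**

1. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the preprocessing time in Theorem 1 cannot be polynomial in $1/\varepsilon$ on all inputs, even for $m=2$.
2. Estimating OPT deterministically to within $o(n)$ requires $2^{\Omega(n)}$ prefix queries, even for $m=1$.
3. Fix $\alpha\in(0,\infty)\setminus\{1\}$. Estimating the minimum Rényi entropy of order $\alpha$ to within $o(n)$, with success probability $2/3$, requires $2^{\Omega(n)}$ prefix queries, even for $m=1$.

*Proof.* **Part 1.** We use the reduction from 3-Partition, as in [2]. Take an instance $a_1,\dots,a_{3k}$ with polynomially bounded sum $S$. Let $p_1=(a_j/S)_j$, and let $p_2$ be uniform on $k$ points. For a yes-instance, $\mathrm{OPT}=H(p_1)$.

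By concavity, OPT is attained at a vertex of the transportation polytope, and all entries of a vertex are multiples of $1/S$. For a no-instance, this vertex splits some atom of $p_1$, so $\mathrm{OPT}\ge H(p_1)+(2\ln2)/S$. An estimate to within $1/(2S)$ thus decides the instance.

**Part 2.** Answer $T$ queries according to the uniform distribution. The queried prefixes and their ancestors form a tree with at most $nT+1$ vertices. In each maximal subtree outside it, move all the mass to a single string. The new distribution gives the same answers but has entropy at most $\ln(2nT+2)$. The uniform distribution has entropy $n\ln2$.

**Part 3.** Let $k=\lfloor cn\rfloor$ for a small constant $c=c(\alpha)>0$, and choose a hidden $k$-bit prefix uniformly at random.

For $\alpha>1$, start from the uniform distribution and make the continuation of the hidden prefix deterministic. The Rényi entropy falls from $n$ bits to at most $\alpha k/(\alpha-1)$ bits.

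For $\alpha<1$, start from $k$ uniform bits followed by zeros, and make the continuation of the hidden prefix uniform. The Rényi entropy rises from $k$ bits to at least $n-k/(1-\alpha)$ bits.

In both cases the gap is $\Omega(n)$, and only queries extending the hidden prefix have different answers. So $T$ queries distinguish the two distributions with advantage at most $T2^{-k}$. ∎

We have not optimized the polynomials in Theorem 1 or the exponent in Theorem 3, and we make no claim of practical efficiency. The algorithm samples exactly from $\pi_\sigma$, but it does not evaluate its joint probabilities exactly.
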